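\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\dom}{\mathsf{dom}}

\begin{document}

\title{Affine deformations of quasi-divisible convex cones in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nie and Seppi showed that an affine deformation of a quasi-divisible convex cone in $\R^3$ preserves a regular domain exactly when its parabolic elements satisfy an admissibility condition. We prove that no condition is needed in higher dimensions. This holds for every quasi-divisible cone in $\R^4$, and in every dimension at least $4$ when the ends are virtually nilpotent. In the strictly convex case we classify the invariant domains. We then show that every proper regular domain, for any cone in any dimension, has a canonical foliation by smooth hypersurfaces of constant affine Gaussian curvature. The leaves may reach the boundary of the domain, and we determine exactly which domains in our classification have complete leaves.
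\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $C$ be an open convex cone in $V=\R^{d+1}$ which is \emph{proper}, that is, contains no line. Let $\Aut(C)$ be its stabilizer in $\mathrm{SL}(V)$, let $\Gamma<\Aut(C)$ be discrete and torsion-free, and put $M=\P(C)/\Gamma$. A cocycle $\tau\in Z^1(\Gamma,V)$ defines an \emph{affine deformation} $\Gamma_\tau=\{(\gamma,\tau(\gamma))\mid\gamma\in\Gamma\}$, which acts on the affine space $\A^{d+1}$. The convex domains preserved by $\Gamma_\tau$ have been studied in two situations:
\begin{itemize}
\item $M$ is compact. The light cone gives the flat spacetimes of Mess, Bonsante and Barbot \cite{Mes07,Bon05,Bar05}. For general cones see \cite{NS23a} and Ablondi \cite{Abl25,Abl26}.
\item $d=2$ and $C$ is \emph{quasi-divisible} by $\Gamma$, meaning that $M$ has finite Hilbert volume. This is the work of Nie and Seppi \cite{NS23a}.
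\end{itemize}
This paper treats quasi-divisible cones with $d\geq3$, for which both main theorems of \cite{NS23a} take a different form.

\subsection*{Invariant regular domains}
A \emph{$C$-null half-space} is a translate of a closed half-space which contains $C$ and whose boundary contains a ray of $\pa C$. A \emph{$C$-regular domain} is a nonempty set $D\neq\A^{d+1}$ which is the interior of an intersection of such half-spaces. If these are all the $C$-null half-spaces containing a set $K$, then $K$ is said to \emph{generate} $D$.

We say that $M$ has \emph{virtually nilpotent ends} if, for some compact subset, the fundamental group of each complementary component has virtually nilpotent image in $\Gamma$. This holds when the ends are generalized cusps \cite{BCL20}. It also holds when $\P(C)$ is strictly convex and $M$ has finite volume, since $M$ then has finitely many ends, each with the holonomy of a hyperbolic cusp \cite{CLT15}. In that case $\tau$ determines, at the $j$-th cusp, a degenerate nonnegative quadratic form $Q_j$ on $\R^{d-1}$. It vanishes exactly when the deformed cusp group fixes a point (Lemma \ref{lem_normal}).

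\begin{thmx}\label{thmA}
Let $d\geq3$, let $C\subset\R^{d+1}$ be quasi-divisible by $\Gamma$, and let $\tau\in Z^1(\Gamma,V)$ be any cocycle.
\begin{enumerate}
\item Suppose that $d=3$, or that $M$ has virtually nilpotent ends. Then $\Gamma_\tau$ preserves a $C$-regular domain with recession cone $\ov C$. Its action on every such domain is free and properly discontinuous, with quotient diffeomorphic to $M\times\R$.
\item Suppose that $\P(C)$ is strictly convex and $M$ has $n\geq0$ cusps. Then the $C$-regular domains preserved by $\Gamma_\tau$ all have recession cone $\ov C$. They form a family $(D_\mu)_{\mu\in\R^n_{\geq0}}$, and $D_\mu\subset D_{\mu'}$ if and only if $\mu_j\geq\mu_j'$ for all $j$.
\item In the setting of (2), there is a continuous $\Gamma_\tau$-invariant family of $C$-null hyperplanes, one in each null direction, if and only if $Q_1=\dots=Q_n=0$.
\end{enumerate}
\end{thmx}

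For $d=2$, an invariant domain and a continuous invariant family each exist precisely when every deformed cusp group fixes a point \cite[Thm.~A]{NS23a}. So the bound $d\geq3$ is sharp, and the two existence questions have different answers for $d\geq3$ (see Example \ref{ex_bending}). For the light cone, Part (1) settles the case of lattices in Barbot's question on affine deformations of geometrically finite groups \cite[\S1]{Bar05}. The cusp actions with $Q_j\neq0$ appear in his unipotent spacetimes.

\subsection*{Foliations by CAGC hypersurfaces}
Let $\Sigma_C\subset C$ be the Cheng--Yau affine sphere. Let $\Sigma$ be a smooth locally strongly convex hypersurface whose tangent half-space at each point $p$ is a translate of that of $\Sigma_C$ at some point $\nu(p)$. We call $\Sigma$ an \emph{affine $(C,k)$-hypersurface} if
\[
\det d\nu=\lambda^{-d},\qquad\text{where }\lambda=\lambda(k):=k^{-\frac{d+2}{2d(d+1)}}.
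\]
Such a hypersurface has constant affine Gaussian curvature (CAGC) $k$ \cite{LSC97,Abl26}. For $d=2$ these are the affine $(C,k)$-surfaces of \cite{NS23a}.

For $d\geq3$, examples of Bonsante and Fillastre \cite{BF17} show that a regular domain need not be generated by a \emph{complete} (properly embedded) affine $(C,k)$-hypersurface. This is why \cite[Thm.~B]{NS23a} is confined to $d=2$. We show that completeness is the only thing that fails.

Call $\Sigma$ \emph{weakly complete in $D$} if $\Sigma=\pa K\cap D$, where $K=K+\ov C$ is a closed convex set generating $D$, and almost every linear form bounded above on $K$ attains its maximum at a point of $\Sigma$. A complete affine $(C,k)$-hypersurface generating $D$ is the special case $\Sigma=\pa K$.

\begin{thmx}\label{thmB}
Let $d\geq2$, let $C\subset\R^{d+1}$ be any proper convex cone, and let $D$ be any $C$-regular domain containing no line.
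\begin{enumerate}
\item For each $k>0$ there is a unique affine $(C,k)$-hypersurface $\Sigma_k$ which is weakly complete in $D$. It is connected, asymptotic to $\pa D$, and preserved by every element of $\Aut(C)\ltimes V$ that preserves $D$.
\item The $\Sigma_k$ foliate $D$, and the function $T$ equal to $\lambda(k)$ on $\Sigma_k$ is concave.
\end{enumerate}
\end{thmx}

Concavity of $T$ implies the convexity of $\log k$ obtained in \cite{NS22,NS23a}. The exponent is optimal, since $T$ is $1$-homogeneous when $D=C$. The underlying Dirichlet problem was solved for $d=2$ in \cite{BSS19,NS22}, and we borrow the lower barrier and the concavity argument from \cite{NS22}. For $d\geq3$, the results we know assume some regularity of the boundary data \cite{LSC97,NS23b} or a cocompact action \cite{BF17,Abl26}. The idea that singularities come only from contact with $\pa D$ is taken from \cite{BF17}.

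\begin{corx}\label{corC}
Each quotient $D/\Gamma_\tau\cong M\times\R$ in Theorem \ref{thmA} is an affine manifold with a canonical foliation by smooth CAGC hypersurfaces, which are the level sets of a locally concave function.
\end{corx}

\subsection*{Completeness of the leaves}
For $d=2$, every leaf of every $D_\mu$ is complete \cite{NS23a}. In higher dimensions the cusps give an obstruction.

\begin{thmx}\label{thmD}
In the setting of Theorem \ref{thmA} (2), the following are equivalent:
\begin{enumerate}
\item[(a)] $D_\mu$ is generated by a complete affine $(C,k)$-hypersurface for some $k>0$;
\item[(b)] $\mu=0$ and $\operatorname{rank}Q_j\leq d/2$ for every $j$.
\end{enumerate}
In this case there is $k_0\in(0,+\infty]$ such that $\Sigma_k$ is complete exactly when $k<k_0$.
\end{thmx}

Since $\operatorname{rank}Q_j\leq d-2$, the rank condition is automatic for $d=3,4$. It can fail for every $d\geq5$. The case without cusps is due to \cite{BF17,Abl26}. The number $d/2$ is familiar from Caffarelli's bound on flat pieces of Monge--Amp\`ere solutions \cite{Caf93}; Nie \cite{Nie26} found related thresholds at flat parts of the boundary.

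\begin{remark*}
One would like Theorem \ref{thmA} (1) with no hypothesis on the ends for all $d\geq3$. We prove this only for $d=3$, and we know no counterexample for $d\geq4$.
\end{remark*}

\subsection*{Organization of the paper}
In \S\ref{sec_support} we describe regular domains by support functions. In \S\ref{sec_MA} we solve the Monge--Amp\`ere problem behind Theorem \ref{thmB}. In \S\ref{sec_ends} we study the holonomy of the ends and its affine deformations. The results above are proved in \S\ref{sec_proofs}.

\section{Regular domains and support functions}\label{sec_support}
This section sets up the dual description of convex sets and identifies the quotient of an invariant domain.

\subsection{Support functions}
Let $W\subset V^*$ be the cone of linear forms that are negative on $\ov C\setminus\{0\}$. Let $\Omega$ be a bounded section of $W$ by an affine hyperplane, which we identify with $\R^d$. We identify a function on $\Omega$ with its $1$-homogeneous extension to $W$, so that it can be read in any affine chart. A convex function on a convex domain is always extended to a lower semicontinuous function on $\R^d$. Its boundary values are its limits along segments, and it is $+\infty$ outside the closure.

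Once an origin is chosen, a point $p\in\A^{d+1}$ is the same thing as the affine function $x\mapsto x(p)$ on $\R^d$, which we also denote by $p$. The $C$-null half-spaces are the sets $\{p\mid p(x)\leq c\}$ with $x\in\pa\Omega$. A closed convex set $K=K+\ov C$, other than $\emptyset$ and $\A^{d+1}$, has \emph{support function} $u=\sup_{p\in K}p$. The set $\dom(u)=\{u<+\infty\}$ lies in $\ov\Omega$, and
\[
K=\{p\mid p\leq u\},\qquad \pa K=\{p\mid \min(u-p)=0\}.
\]
We say that $p$ \emph{supports $u$ at $x$} if $p\leq u$ and $p(x)=u(x)$.

Throughout, $g$ is the support function of the closure of a $C$-regular domain $D$, and $U$ is the interior of $\dom(g)$. By polarity, $D$ contains no line if and only if $U\neq\emptyset$, and its recession cone is $\ov C$ if and only if $U=\Omega$. The set $K$ generates $D$ if and only if $u=g$ on $\pa\Omega$. In that case $u\leq g$ everywhere.

\begin{lemma}\label{lem_face}
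We have $D=\{p\mid p<g\text{ on }\pa\Omega\}=\{p\mid p<g\text{ on }\ov\Omega\}$. If $p$ supports $g$ at $x\in\Omega$, then $x$ lies in the convex hull of $\{y\in\pa\Omega\mid p(y)=g(y)\}$, and $g=p$ on this hull.
\end{lemma}
\begin{proof}
By definition $\ov D=\{p\mid p\leq g\text{ on }\pa\Omega\}$, and this set also equals $\{p\mid p\leq g\}$. Taking interiors gives the first statement, since $g$ is lower semicontinuous.

If $x$ were not in the hull, some affine function $\ell$ would be positive at $x$ and negative on the compact set $\{y\in\pa\Omega\mid p(y)=g(y)\}$. Then $p+\epsilon\ell\in D$ for small $\epsilon>0$, although it exceeds $g$ at $x$. The last claim follows from convexity.
\end{proof}

\subsection{The affine sphere}
By Cheng and Yau \cite{CY77}, each bounded convex domain $O\subset\R^d$ carries a unique convex function $w_O\in C^0(\ov O)\cap C^\infty(O)$ with
\[
\det\D^2w_O=|w_O|^{-d-2},\qquad w_O|_{\pa O}=0.
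\]
The maximum principle and uniqueness give
\begin{equation}\label{eq_w}
w_{O'}\geq w_O\ \text{ on }O'\subset O,\qquad w_{tO}(tx)=t^{\frac d{d+1}}w_O(x).
\end{equation}
With the volume form of the chart suitably normalized, $w:=w_\Omega$ is the support function of $\Sigma_C$. As a function on $W$ it is $\Aut(C)$-invariant. We put $f=\det\D^2w$.

\subsection{Invariant domains}
Let $\Gamma$ act on $V^*$ by $\gamma\xi=\xi\circ\gamma^{-1}$. A homogeneous function $u$ is \emph{equivariant} if
\[
u\circ\gamma=u+c_\gamma\quad\text{for all }\gamma,\qquad\text{where }c_\gamma(\xi)=(\gamma\xi)(\tau(\gamma)).
\]
The linear functions $c_\gamma$ satisfy $c_{\gamma\delta}=c_\gamma\circ\delta+c_\delta$. A set $K$ as above is $\Gamma_\tau$-invariant exactly when its support function is equivariant. An equivariant affine function is a fixed point. The difference of two equivariant functions is invariant.

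The next proof uses a variant of Vinberg's characteristic function.

\begin{proposition}\label{prop_quotient}
If $\Gamma_\tau$ preserves $D$ and $U=\Omega$, then the action on $D$ is free and properly discontinuous, and $D/\Gamma_\tau$ is diffeomorphic to $M\times\R$.
\end{proposition}
\begin{proof}
Let $\Phi(p)=\log\int_We^{p(\xi)-g(\xi)}d\xi$. If $p\in D$, then $p-g\leq-\epsilon|\xi|$, so $\Phi(p)$ is finite. If $p\notin D$, then $p(\xi_0)\geq g(\xi_0)$ for some $\xi_0\in\ov W\setminus\{0\}$. The integrand is then nondecreasing in the direction $\xi_0$, so $\Phi(p)=+\infty$.

When the logarithm of the Laplace transform of a full-dimensional measure is finite exactly on a nonempty open set, its differential is a diffeomorphism from that set onto the interior of the convex hull of the support \cite[Thms.~8.2, 9.2]{BN78}. Thus $d\Phi:D\to W$ is a diffeomorphism. It is equivariant because $\Phi$ is $\Gamma_\tau$-invariant.

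The map $\xi\mapsto([\xi],\log|w(\xi)|)$ identifies $W/\Gamma$ with $(\Omega/\Gamma)\times\R$. Finally, for $D=C$ and $\tau=0$ the map $d\Phi$ is homogeneous, so it induces an equivariant diffeomorphism $\P(C)\to\Omega$.
\end{proof}

From now on we identify $M$ with $\Omega/\Gamma$. This preserves finiteness of the volume, because dual affine spheres are equivariantly isometric \cite{Lof10} and their volume is comparable to the Hilbert volume \cite{BH13}.

\section{Affine $(C,k)$-hypersurfaces}\label{sec_MA}
In this section no group is involved, and $D$ is any $C$-regular domain with $U\neq\emptyset$.

\subsection{The Monge--Amp\`ere equation}
A smooth strongly convex piece of $\pa K$ is parameterized by sending $x$, in an open subset of $\Omega$, to the affine function tangent to $u$ at $x$. On this subset $u$ is smooth and $\D^2u>0$. In this parameterization $d\nu=(\D^2u)^{-1}\D^2w$. So the piece is an affine $(C,k)$-hypersurface if and only if
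\begin{equation}\label{eq_MA}
\det\D^2u=\lambda^d\det\D^2w=\lambda^df.
\end{equation}
This is valid in every affine chart.

Write $\MA(u)$ for the Monge--Amp\`ere measure of a convex function $u$ on a bounded convex domain $O$. We use the following results; see \cite{Fig17} for the first two.
\begin{enumerate}
\item[(M1)] If $\MA(v)\geq\MA(u)$ and $\limsup_{x\to\pa O}(v-u)\leq0$, then $v\leq u$. The operator $\MA$ is superadditive, and weakly continuous under locally uniform convergence. On a strictly convex domain, the Dirichlet problem with a finite measure and continuous boundary values is solvable. The gradients of affine functions supporting $u$ at more than one point form a null set.
\item[(M2)] (Caffarelli \cite{Caf90}.) Suppose $\MA(u)$ has a smooth positive density and $p$ supports $u$ at $x\in O$. Then either $\{u=p\}$ has no extreme point in $O$, or it equals $\{x\}$. In the latter case $u$ is smooth near $x$.
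\item[(M3)] (Mooney \cite{Moo15}.) Under the same assumption on $u$, the union of the sets $\{u=p\}\cap O$ with more than one point, for $p\leq u$, has zero $(d-1)$-dimensional Hausdorff measure.
\end{enumerate}

\subsection{Existence}
\begin{proposition}\label{prop_exist}
For each $\lambda>0$ there is a unique convex function $u_\lambda$ on $U$ with
\begin{equation}\label{eq_problem}
\MA(u_\lambda)=\lambda^df\,dx,\qquad g+\lambda w_U\leq u_\lambda\leq g.
\end{equation}
It equals $g$ outside $U$. Put $u_0=g$ and $Z_\lambda=\{x\in U\mid u_\lambda(x)=g(x)\}$.
\begin{enumerate}
\item Let $\lambda>0$ and let $p$ support $u_\lambda$ at $x\in U$. If $x\notin Z_\lambda$, then $p\in D$, $\{u_\lambda=p\}=\{x\}$, and $u_\lambda$ is smooth near $x$. If $x\in Z_\lambda$, then $p\in\pa D$ and $x$ is interior to a segment on which $u_\lambda=g=p$.
\item For $\lambda>0$, the open set $U\setminus Z_\lambda$ is connected and has full measure in $U$.
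\item The function $u_\lambda$ is concave and nonincreasing in $\lambda\geq0$. As $\lambda\to+\infty$, it tends to $-\infty$ locally uniformly in $U$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem_face} and (M1), $\MA(g)=0$ in $U$. By \eqref{eq_w}, $\MA(g+\lambda w_U)\geq\lambda^df\,dx$. Exhaust $U$ by strictly convex domains $U_i\Subset U$, and solve the equation in $U_i$ with boundary values $g$. By comparison, the solutions lie between $g+\lambda w_U$ and $g$. So a subsequence converges to a solution of \eqref{eq_problem}. Since $w_U$ vanishes on $\pa U$, the solution is unique by comparison, and has the same boundary values as $g$.

(1) If $x\in Z_\lambda$, then $p$ supports $g$ at $x$, and Lemma \ref{lem_face} applies. Let $x\notin Z_\lambda$, and suppose the compact convex set $\{u_\lambda=p\}$ is not $\{x\}$. By (M2) its extreme points lie in $\pa U$, so $g=p$ at each of them. Convexity gives $g(x)\leq p(x)=u_\lambda(x)$, a contradiction. Hence the set is $\{x\}$, $u_\lambda$ is smooth near $x$, and $p<g$ everywhere.

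(2) By (1) and (M3), the relatively closed set $Z_\lambda$ has zero $(d-1)$-dimensional measure. Such a set does not disconnect $U$.

(3) Let $v=\theta u_\lambda+(1-\theta)u_{\lambda'}$ and $\lambda''=\theta\lambda+(1-\theta)\lambda'$, with $\lambda,\lambda'>0$ and $0<\theta<1$. Minkowski's determinant inequality gives $\det\D^2v\geq(\lambda'')^df$ off the closed null set $Z_\lambda\cup Z_{\lambda'}$. So $v\leq u_{\lambda''}$ by comparison. By \eqref{eq_problem}, concavity extends to $\lambda=0$, where the maximum is attained. This gives monotonicity.

For $x\notin Z_1$ and $\lambda\geq1$, concavity gives $u_\lambda(x)\leq g(x)-\lambda(g-u_1)(x)\to-\infty$. Every compact subset of $U$ lies in the convex hull of finitely many such points.
\end{proof}

\subsection{Uniqueness}
\begin{proposition}\label{prop_unique}
Let $\Sigma=\pa K\cap D$ be an affine $(C,k)$-hypersurface which is weakly complete in $D$. Then the support function $u$ of $K$ is $u_\lambda$, with $\lambda=\lambda(k)$.
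\end{proposition}
\begin{proof}
Let $G$ be the set of points at which some $p\in\Sigma$ supports $u$. It is open, and on it $u$ is smooth and satisfies \eqref{eq_MA}. By assumption, $G$ has full measure in $\dom(u)$.

\emph{Claim: if $O$ is a convex domain with $U\subset O\subset\Omega$ and $u\geq g$ on $\pa O$, then $u\geq g+\lambda w_O$ in $O$.}

It suffices to show that $u\geq p+\lambda'w_O$ for all $p\leq g$ and $\lambda'>\lambda$. Otherwise the lower semicontinuous function $u-p-\lambda'w_O$ on $\ov O$ has a negative minimum $m$, attained at some $x\in O$. Let $\ell$ be the affine function tangent to $p+\lambda'w_O+m$ at $x$. Then $\ell$ supports $u$ at $x$. Moreover $\ell\leq p+m<g$ on $\ov O\supset\dom(g)$, so $\ell\in\pa K\cap D=\Sigma$. Thus $x\in G$ and $\D^2u(x)\geq\lambda'\D^2w_O(x)$. By \eqref{eq_w}, $\det\D^2u(x)\geq(\lambda')^df(x)$. This contradicts \eqref{eq_MA} and proves the claim.

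Taking $O=\Omega$ shows that $\dom(u)=\dom(g)$. Now put the origin of the chart in $U$, and take $O=\Omega\cap tU$ with $t>1$. We get $u\geq g+\lambda w_{tU}$ in $U$. Letting $t\to1$ gives $g+\lambda w_U\leq u\leq g$.

If $p$ supports $u$ at $x\in U\setminus G$, then $p\notin D$. So $p=g=u$ at some $y\in\pa\Omega$, and $u=p$ on $[x,y]$. By (M1), $\MA(u)(U\setminus G)=0$. Since $U\setminus G$ is a null set, $u$ solves \eqref{eq_problem}.
\end{proof}

\section{Affine deformations of the ends}\label{sec_ends}
In this section $M=\Omega/\Gamma$ has finite volume and $d\geq3$. We first compute the deformations of a hyperbolic cusp. We then show that the other ends allowed in Theorem \ref{thmA} have only trivial deformations.

By an \emph{end} we mean a connected noncompact codimension-zero submanifold $E$, closed in $M$, with compact boundary. Its \emph{holonomy} is the stabilizer $P<\Gamma$ of a component $\widetilde E$ of its preimage in $\Omega$. We use the following facts from Cooper--Long--Tillmann \cite{CLT15}.
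\begin{enumerate}
\item[(H1)] Hilbert balls of a given radius have volume bounded below. Each $\gamma$ moves every point by at least a fixed multiple of the logarithm of the ratio between the largest and smallest moduli of its eigenvalues.
\item[(H2)] For some $\epsilon>0$, the elements of $\Gamma$ moving a given point less than $\epsilon$ generate a virtually nilpotent group (Thm.~0.1).
\item[(H3)] If a subgroup of $\Gamma$ has cohomological dimension $d-1$ and all its eigenvalues have modulus one, then it is the holonomy of a maximal rank cusp, and so is conjugate to the holonomy of a hyperbolic cusp (\S5 and Thm.~0.5).
\end{enumerate}
We also use that discrete solvable linear groups are polycyclic \cite{Rag72}.

\subsection{Standard cusps}\label{subsec_cusp}
We call a group $P$ as in (H3) \emph{standard}. Explicitly, $V^*$ has linear coordinates $(y,z,r)\in\R^{d-1}\times\R\times\R$ such that $P$ preserves $r$ and acts on the chart $\{r=1\}$ by
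\[
(y,s)\mapsto(Sy+b,s),\qquad\text{where } s=z-\tfrac12|y|^2 .
\]
The maps $y\mapsto Sy+b$ form a crystallographic group. Let $L$ be its lattice of translations, and put $e=(0,1,0)$.

If $\gamma$ is the translation by $b$, then $\gamma^i\xi/i^2\to\frac12|b|^2r(\xi)e$. Since $\ov W$ contains no line, $r$ does not change sign on $W$. Negating the coordinates if needed, we get $r>0$ on $W$ and $e\in\pa W$.

So $\Omega$, read in this chart, is stable under increasing $z$. Its projection to the $y$-space is convex and $L$-invariant, hence onto. By periodicity, $\Omega$ contains $\{s>c\}$ for some $c$. Also $s$ is bounded below on $\Omega$, since otherwise $-e\in\ov W$. After shifting $z$, we have $\{s>c\}\subset\Omega\subset\{s>0\}$. The Cheng--Yau function of the paraboloid $\{s>c\}$ is a constant multiple of $\sqrt{s-c}$. So in this chart \eqref{eq_w} gives
\begin{equation}\label{eq_cusp}
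|w|\asymp s^{1/2},\qquad \det\D^2w\asymp s^{-1-d/2}\qquad\text{for }s\geq2c.
\end{equation}
The value of a convex function $u$ at $e$ is $\lim_{z\to+\infty}u(y,z)/z$, for any $y$.

\begin{lemma}\label{lem_normal}
Let $P$ be standard and $\tau\in Z^1(P,V)$. There is a $P$-equivariant function $\ell+Q(y)$, where $\ell$ is affine in $(y,z)$ and $Q$ is a degenerate nonnegative quadratic form. The form $Q$ is unique, and $Q=0$ if and only if $P_\tau$ fixes a point.
\end{lemma}
\begin{proof}
For $b\in L$, write $c_b=\alpha(b)z+\beta(b)\cdot y+\kappa(b)$. The element $b$ acts by $(y,z)\mapsto(y+b,\,z+b\cdot y+\frac12|b|^2)$. So the relation $c_{a+b}=c_a\circ b+c_b$ gives
\begin{align*}
\beta(a+b)&=\beta(a)+\beta(b)+\alpha(a)b,\\
\kappa(a+b)&=\kappa(a)+\kappa(b)+\beta(a)\cdot b+\tfrac12\alpha(a)|b|^2.
\end{align*}
Exchanging $a$ and $b$ in the first line gives $\alpha(a)b=\alpha(b)a$. Since $L$ has rank $d-1\geq2$, this forces $\alpha=0$. (For $d=2$, the equation $\alpha=0$ is the admissibility condition of \cite{NS23a}.)

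Hence $\beta(b)=Bb$ for a matrix $B$. By the second line, $B$ is symmetric and $\kappa(b)=\frac12Bb\cdot b+\eta\cdot b$ for some vector $\eta$. Thus $v=\frac12By\cdot y+\eta\cdot y$ is $L$-equivariant. The average of $v\circ\gamma-c_\gamma$ over the finitely many cosets $L\gamma$ in $P$ is $P$-equivariant. It is the sum of a quadratic form in $y$ and an affine function. Adding a multiple of the invariant function $s$ makes the least eigenvalue of the form zero.

The difference of two such functions is a periodic polynomial on $\{s=0\}$, hence constant there. So the two forms differ by a multiple of $|y|^2$, and the normalization makes them equal. The last statement follows.
\end{proof}

\begin{example}\label{ex_bending}
Let $M$ be hyperbolic, with an embedded totally geodesic hypersurface of finite volume entering a cusp. Arithmetic examples exist in every dimension. The convex piecewise linear function on $W$ bent with unit weight along the lifts of the hypersurface is equivariant for a cocycle $\tau$.

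Far in the cusp, the lifts form a periodic family of parallel hyperplanes, say $\{y_1=c_i\}$. There the function is $ay_1^2$, with $a>0$, plus affine and periodic terms. So $Q=ay_1^2$ has rank $1$. For $-\tau$ the form is $a(|y|^2-y_1^2)$, whose rank $d-2$ exceeds $d/2$ when $d\geq5$.
\end{example}

\subsection{Virtually nilpotent ends}
The next result is close to the description of generalized cusps in \cite{BCL20,CT20}. Our proof needs no irreducibility, and no assumption on the topology or convexity of the end.

\begin{proposition}\label{prop_nilpotent}
If the holonomy $P$ of an end $E$ is virtually nilpotent, then $P$ is standard or every affine deformation of $P$ fixes a point.
\end{proposition}
\begin{proof}
Let $P_0\lhd P$ be a nilpotent subgroup of finite index with connected Zariski closure. In a connected nilpotent algebraic group, semisimple elements are central. So the hyperbolic, elliptic and unipotent Jordan components $\gamma_h,\gamma_e,\gamma_u$ of $\gamma\in P_0$, acting on $V^*$, define three mutually commuting representations of $P_0$.

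Write $V^*=V_1\oplus\dots\oplus V_m$, where $\gamma_h$ acts on $V_i$ by a scalar $\chi_i(\gamma)>0$ and the characters $\chi_i$ are distinct. Let $\Delta\cong\R_{>0}^m$ be the group acting by a positive scalar on each $V_i$. Let $\Theta$ be the compact closure of $\{\gamma_e\}$, and $H$ the unipotent Zariski closure of $\{\gamma_u\}$.

Since $\Theta$ is compact, $\gamma\mapsto\gamma_h\gamma_u$ embeds $P_0$ discretely in the simply connected nilpotent group $\Delta\times H$. Let $N$ be the Malcev hull of the image, that is, the smallest connected subgroup containing it. The image is cocompact in $N$, and $\dim N$ is the cohomological dimension of $P_0$. The set $E_0=\widetilde E/P_0$ is closed and noncompact in $\Omega/P_0$, with compact boundary and finite volume.

\emph{Step 1: $H$ is nontrivial.} Otherwise $\gamma\mapsto\gamma_h$ is injective with discrete image. By (H1), the injectivity radius of $\Omega/P_0$ is then bounded below. So $E_0$ contains infinitely many disjoint embedded balls of a fixed radius, and has infinite volume.

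\emph{Step 2: $\dim N=d-1$.} Take the logarithm of a nontrivial central element of $H$. A suitable power of it is an endomorphism $X\neq0$ which commutes with $P_0$ and satisfies $X^2=0$. Pick $\xi\in W$ with $X\xi\neq0$. Since $W$ contains no line, $(1+tX)\xi\in\pa W$ for some $t$.

The map $1+tX$ sends a small ball about $[\xi]$ to a neighborhood $B$ of a point of $\pa\Omega$, and $B$ is disjoint from its $P_0$-translates. The Hilbert volume density is at least a constant times $1/\operatorname{dist}(\cdot,\pa\Omega)$. So $B\cap\Omega$, and hence $\Omega/P_0$, has infinite volume.

It follows that $\pa E_0$ separates $\Omega/P_0$ into two noncompact parts. It therefore represents a nonzero class in $H_{d-1}(P_0;\Z/2)$, and $\dim N\geq d-1$. The reverse inequality holds because $\Omega/P_0$ is a noncompact aspherical $d$-manifold.

If $m=1$, then $\chi_1=1$, and $P$ is standard by (H3). Assume from now on that $m\geq2$.

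\emph{Step 3: no $\chi_i$ is trivial.} Suppose $\chi_1=1$. Together with $\det=1$, this confines the projection of $N$ in $\Delta$ to dimension at most $m-2$. So $N_u=N\cap H$ has dimension at least $d+1-m$.

Choose a nonzero $H$-invariant linear form on each $V_i$, and let $Y_i$ be its kernel. Then $Y=\bigoplus Y_i$ has dimension $d+1-m$, which is positive by Step 1. Fix $\xi\in W$; we have $N_u\xi\subset\xi+Y$.

Since $\xi$ is interior to the proper cone $W$, we have $|\gamma\xi|\geq c\|\gamma\|$ for all $\gamma\in P_0$ and some $c>0$. Every element of $N$ has the form $\kappa\gamma$, with $\gamma\in P_0$ and $\kappa$ in a fixed compact subset of $N\Theta$. So the orbit map of $N$ at $\xi$ is proper. Its stabilizer is compact, hence trivial. Thus $N_u\xi$ is closed in $\xi+Y$, and open by dimension. That is, $N_u\xi=\xi+Y$.

Take an $H$-fixed vector $\eta\neq0$ in some $Y_i$. For each $t$ we can write $\xi+t\eta=\kappa_t\gamma_t\xi$, so that $\kappa_t^{-1}(\xi+t\eta)\in W$. Divide by $|t|$ and let $t\to\pm\infty$ along subsequences. On the space $V_i^H$ of $H$-fixed vectors, $N\Theta$ acts by positive multiples of elements of $\Theta$. Hence $\theta_+\eta$ and $-\theta_-\eta$ lie in $\ov W$ for some $\theta_\pm\in\Theta$. The closed cone $\ov W\cap V_i^H$ is preserved by $P_0$, hence by $\Theta$. So it contains both $\eta$ and $-\eta$, a contradiction.

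\emph{Step 4: the fixed point.} By Step 3, some $\gamma\in P_0$ has $\chi_i(\gamma)\neq1$ for all $i$. In any affine deformation, $\gamma$ has a unique fixed point. The unique fixed point of a subgroup is fixed by its normalizer. Since $\langle\gamma\rangle$ is subnormal in the nilpotent group $P_0$, and $P_0\lhd P$, this point is fixed by $P$.
\end{proof}

\subsection{Three-dimensional quotients}
\begin{proposition}\label{prop_three}
If $d=3$, then $M$ has virtually nilpotent ends or every affine deformation of $\Gamma$ fixes a point.
\end{proposition}
\begin{proof}
We may assume $M$ is noncompact, so that $\Gamma$ has cohomological dimension at most $2$. By the Tits alternative, a subgroup containing no nonabelian free group is virtually solvable. It is then virtually polycyclic of Hirsch length at most $2$. Therefore:
\begin{itemize}
\item[$(*)$] a subgroup of $\Gamma$ containing no nonabelian free group is virtually abelian.
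\end{itemize}

\emph{Case 1: some $b\neq1$ in $\Gamma$ centralizes a nonabelian free subgroup $F<\Gamma$.} Replace $b$ by a power with no negative eigenvalue. The centralizer of $b$ is not solvable, so $b$ has two identical Jordan blocks. Their eigenvalue $\alpha$ is real, since otherwise $\langle b\rangle$ would be bounded. Also $(b-1)^2\neq0$, since otherwise the convex hull of some $\langle b\rangle$-orbit in $C$ would be a line. As $\det b=1$, two possibilities remain:
\begin{itemize}
\item $b=\alpha I_2\oplus B$, where $B$ is not scalar and does not have the eigenvalue $\alpha$;
\item $b$ is diagonalizable with exactly two eigenvalues.
\end{itemize}

In the first case, the centralizer of $B$ is abelian. So $[F,F]$ acts trivially on the second summand and faithfully on the first. It preserves the slices of $C$ parallel to the first summand, which are proper convex planar domains. A linear group preserving such a domain is bounded or virtually preserves a ray. It is therefore virtually solvable, a contradiction.

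In the second case, both spectral projections are limits of positive multiples of powers of $b$, so they preserve $\ov C$. Hence $C$ is the product of two cones in the eigenspaces. Since $\Aut(C)$ contains $F$, the cone $C$ is not simplicial. So the factors have dimensions $3$ and $1$, and are indecomposable. By uniqueness of this decomposition, $\Aut(C)$ preserves both eigenspaces. Thus $b$ is central in $\Gamma$. Its eigenvalues $\alpha$ and $\alpha^{-3}$ differ from $1$. In any affine deformation it has a unique fixed point, which is fixed by all of $\Gamma$.

\emph{Case 2: there is no such $b$.} For nontrivial $a,b\in\Gamma$, write $a\sim b$ if some nonzero powers of $a$ and $b$ commute. By $(*)$, centralizers of nontrivial elements are virtually abelian. So $\sim$ is an equivalence relation.

Call $\gamma\neq1$ \emph{short at $x$} if it moves $x$ less than the constant in (H2). By (H1), the points with no short element form a compact subset of $M$. Let $E$ be an end disjoint from this set, with holonomy $P$. By (H2) and $(*)$, the elements short at a point $x\in\widetilde E$ lie in a single class. This class is locally constant in $x$, hence constant. It is therefore preserved by conjugation by $P$.

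For $a$ in this class, consider the identity component of the Zariski closure of $\langle a\rangle$. These groups commute pairwise, so they generate an abelian group normalized by $P$. Its intersection $\Lambda$ with $\Gamma$ is nontrivial. For $1\neq\gamma\in P$, the group $\langle\gamma,\Lambda\rangle$ is solvable, hence virtually abelian by $(*)$. So $\gamma$ is equivalent to the nontrivial elements of $\Lambda$. Thus any two elements of $P$ have commuting powers, and $P$ is virtually abelian by $(*)$.
\end{proof}

\section{Proof of main results}\label{sec_proofs}
We first construct and classify the invariant domains, then obtain the foliation, and finally study its leaves at the cusps. The gluing lemma and the comparisons with $w$ outside the cusps follow \cite[\S5]{NS23a}.

\subsection{Equivariant convex functions}
\begin{lemma}\label{lem_glue}
Let $E_1,\dots,E_n$ be disjoint ends whose union has relatively compact complement. For each $j$, let $v_j$ be a smooth function on $\Omega$, equivariant under the holonomy $P_j$ of $E_j$. Then there is a smooth $\Gamma$-equivariant function $v$ equal to $v_j$ on each $\widetilde E_j$. For large $R$, the function $v+Rw$ is convex if all $v_j$ are convex, and $v-Rw$ is concave if all $v_j$ are concave.
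\end{lemma}
\begin{proof}
Equivariant functions are the sections of a bundle of affine lines over $M$. Each $v_j$ gives a section near $E_j$, and a partition of unity extends these to a global section $v$. Convexity of an equivariant function near a point depends only on the image of the point in $M$. For $v+Rw$, it holds over the $E_j$ by assumption. It holds over the remaining compact part for large $R$, since $\D^2w>0$. The concave case is the same.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thmA} (1)]
If $\Gamma_\tau$ fixes a point, it preserves a translate of $C$. So by Prop.~\ref{prop_three}, we may assume that there are ends $E_j$ as in Lemma \ref{lem_glue} with virtually nilpotent holonomy.

If the deformation of $P_j$ fixes a point, let $v_j^+=v_j^-$ be the corresponding affine function. Otherwise $P_j$ is standard by Prop.~\ref{prop_nilpotent}. We then take $v_j^+=\ell_j+Q_j$ from Lemma \ref{lem_normal}, and $v_j^-=v_j^++as$ with $a>0$ large. In both cases $v_j^+$ is convex, $v_j^-$ is concave, and $v_j^+\leq v_j^-$ on $\Omega$.

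Lemma \ref{lem_glue} gives equivariant functions $u^\pm=v^\pm\pm Rw$, with $u^+$ convex and $u^-$ concave. We have $u^+\leq u^-$ over the ends, and so everywhere if $R$ is large. A concave function on the bounded section $\Omega$ is bounded above, so $u^+$ is bounded. Hence
\begin{equation}\label{eq_domain}
D=\{p\mid p<u^+\text{ on }\pa\Omega\}
\end{equation}
is an invariant $C$-regular domain with $g\leq\sup_\Omega u^+$ on $\Omega$. Thus $U=\Omega$. The remaining statement is Prop.~\ref{prop_quotient}.
\end{proof}

\subsection{Classification of the invariant domains}\label{subsec_class}
Suppose $\P(C)$ is strictly convex. We recall the following from \cite{CLT15,CM14}. The domain $\Omega$ is also strictly convex, and every $\Gamma$-orbit in $\ov\Omega$ accumulates at every point of $\pa\Omega$. The holonomies $P_1,\dots,P_n$ of the cusps are standard. In the coordinates of \S\ref{subsec_cusp} for $P_j$, let $B_j=\{s>s_0\}$ with $s_0$ large. Then the translates of the horoballs $B_j$ have disjoint closures, and $B_j$ has stabilizer $P_j$. The complement $\Omega_0$ of their union has compact quotient.

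The closure of $B_j$ meets $\pa\Omega$ only at the point $e_j$. The points in the orbits of the $e_j$ are the \emph{cusp points}. By connectedness, a segment in $\Omega$ ending at any other boundary point contains points of $\Omega_0$ arbitrarily close to that endpoint. Let $\ell_j+Q_j$ be given by Lemma \ref{lem_normal}.

\begin{proof}[Proof of Thm.~\ref{thmA} (2) and (3)]
Let $D$ be an invariant $C$-regular domain. The set $\dom(g)$ is nonempty, convex and invariant. So its closure contains $\pa\Omega$, and $U=\Omega$. Define
\[
\mu_j(D)=\ell_j(e_j)-g(e_j).
\]
We check that $\mu_j(D)\geq0$. Let $p\leq g$, and let $a=(p-\ell_j)(e_j)$ be the coefficient of $z$ in $p-\ell_j$. On $\{s=s_0\}$, the function $g-\ell_j-Q_j$ is periodic, hence bounded. So $\frac a2|y|^2\leq Q_j(y)+O(1+|y|)$. Restricting to the kernel of $Q_j$ gives $a\leq0$. Taking the supremum over $p$ gives $g(e_j)\leq\ell_j(e_j)$.

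Let $D'$ be another invariant domain, with support function $g'$. The ratio $(g-g')/w$ descends to $M$, so it is bounded on $\Omega_0$. Since $w$ vanishes on $\pa\Omega$, taking limits along segments shows that $g=g'$ at every boundary point other than the cusp points. By equivariance and Lemma \ref{lem_face}, $D\subset D'$ if and only if $\mu_j(D)\geq\mu_j(D')$ for all $j$. In particular, $D$ is determined by $\mu(D)$.

Given $\mu\in\R^n_{\geq0}$, apply Lemma \ref{lem_glue} to the convex functions $v_j=\ell_j+Q_j-\mu_js$. This gives an equivariant convex function $u^+$ with $u^+(e_j)=\ell_j(e_j)-\mu_j$. Define $D$ by \eqref{eq_domain}. Then $g\leq u^+$ on $\pa\Omega$. Also $g\geq u^+$, since every affine minorant of $u^+$ lies in $\ov D$. So $\mu(D)=\mu$, which proves (2).

A family as in (3) is the same thing as a continuous equivariant function $\varphi:\pa\Omega\to\R$. If all $Q_j$ vanish, apply Lemma \ref{lem_glue} to $v_j=\ell_j$. The convex function $v+Rw$ and the concave function $v-Rw$ have the same boundary values. These are therefore finite, and both lower and upper semicontinuous.

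Conversely, let $\varphi$ be given. In the chart of the $j$-th cusp, $\varphi-\ell_j-Q_j$ is periodic on $\pa\Omega\setminus\{e_j\}$, hence bounded. On this set $z=\frac12|y|^2+O(1)$. Continuity at $e_j$ means that $\varphi/z$ converges as $|y|\to\infty$. So $Q_j(y)/|y|^2$ converges too. Since $Q_j$ is degenerate, $Q_j=0$.
\end{proof}

\subsection{The foliation}
\begin{proof}[Proof of Thm.~\ref{thmB} and Cor.~\ref{corC}]
For $\lambda=\lambda(k)$, let $K_\lambda=\{p\mid p\leq u_\lambda\}$ and $\Sigma_k=\pa K_\lambda\cap D$. Since $u_\lambda=g$ outside $U$, the set $K_\lambda$ generates $D$.

A point $p\in\Sigma_k$ supports $u_\lambda$ at some $x$, and $u_\lambda(x)=p(x)<g(x)$. So $x\in U\setminus Z_\lambda$. By Prop.~\ref{prop_exist} (1), sending $x\in U\setminus Z_\lambda$ to the affine function tangent to $u_\lambda$ at $x$ is an injective immersion onto $\Sigma_k$. As $\Sigma_k$ is open in $\pa K_\lambda$, this map is an embedding. By \eqref{eq_MA} and Prop.~\ref{prop_exist} (2), $\Sigma_k$ is a connected affine $(C,k)$-hypersurface, weakly complete in $D$. It is unique by Prop.~\ref{prop_unique}, and invariance follows from uniqueness.

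For $p$ and $x$ as above, the point $p+\min(g-p)$ lies in $\pa D$, and
\[
0<\min(g-p)\leq g(x)-u_\lambda(x)\leq\lambda|w_U(x)|.
\]
If $p$ goes to infinity in $\A^{d+1}$, then $x\to\pa U$. So the distance from $p$ to $\pa D$ tends to $0$. This proves (1).

By Prop.~\ref{prop_exist} (3), $m(\lambda,p)=\min(u_\lambda-p)$ is jointly concave on $[0,\infty)\times D$. For fixed $p$, it is continuous in $\lambda$ (at $0$ by \eqref{eq_problem}), positive at $0$, and tends to $-\infty$. So it has exactly one zero $T(p)$. This means that $p$ lies on exactly one $\Sigma_k$. The set $\{0\leq\lambda\leq T(p)\}=\{m\geq0\}$ is convex, so $T$ is concave. This proves (2).

Corollary \ref{corC} follows because $T$ is $\Gamma_\tau$-invariant.
\end{proof}

\subsection{Behavior of the leaves at a cusp}
Return to the setting of \S\ref{subsec_class}, with $D=D_\mu$. The function $u_\lambda$ is equivariant by Theorem \ref{thmB}. The leaf $\Sigma_k$ is complete exactly when $K_\lambda\subset D$, that is, when no affine function supports $u_\lambda$ at a point of $\pa\Omega$.

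\begin{proposition}\label{prop_slope}
Let $\rho$ be the rank of $q=Q_j+\frac12\mu_j|y|^2$, and let $\lambda>0$.
\begin{enumerate}
\item If $\rho>d/2$, then some affine function supports $u_\lambda$ at $e_j$.
\item If $\rho\leq d/2$ and $Z_\lambda=\emptyset$, then none does.
\end{enumerate}
\end{proposition}
\begin{proof}
Work in the chart of the cusp, and write $u=u_\lambda$. Move the origin of $\A^{d+1}$ to the point $\ell_j-\mu_jz$. Then $u(e_j)=g(e_j)=0$, so $u$ is nonincreasing in $z$. Also $q$ is $P_j$-equivariant, so $v=u-q$ is periodic in the coordinates $(y,s)$. We may assume that $s_0\geq1$ and that \eqref{eq_cusp} holds for $s\geq s_0$.

For $A>0$, let $\psi$ be a function of $s$ with
\[
\psi'(s)=-As^{-\alpha},\qquad\alpha=\frac{d}{2(d-\rho)}.
\]
Let $\sigma_1,\dots,\sigma_{d-1}\geq0$ be the eigenvalues of the Hessian of $q$ on $\R^{d-1}$. The Hessian of $q+\psi(s)$ is $\D^2q-\psi'|dy|^2+\psi''ds^2$. It is positive definite, with determinant
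\[
J=A\alpha s^{-\alpha-1}\prod_{i=1}^{d-1}(\sigma_i+As^{-\alpha}).
\]
Exactly $d-1-\rho$ of the $\sigma_i$ vanish. So for $s\geq s_0$, the ratio of $J$ to $A^{d-\rho}s^{-1-d/2}$ is bounded below by a positive constant independent of $A$. It is also bounded above, uniformly for $A\leq1$.

(1) Here $\alpha>1$, so $\psi$ is bounded on $[s_0,\infty)$. By \eqref{eq_cusp}, we can take $A$ so large that $J>\lambda^d\det\D^2w$ for $s\geq s_0$.

Let $\epsilon>0$. Since $u(e_j)=0$, the function $u$ has an affine minorant whose coefficient of $z$ exceeds $-\epsilon/2$. By periodicity, $v-\psi+\epsilon s$ tends to $+\infty$ uniformly as $s\to\infty$. So it has a minimum on $\{s\geq s_0\}$.

Suppose the minimum is attained at a point with $s>s_0$. Up to a constant, $q+\psi-\epsilon s$ touches $u$ from below there. Since $s$ is concave, its Hessian is at least that of $q+\psi$. Thus $u$ is not affine on any segment through this point, and is smooth there by Prop.~\ref{prop_exist} (1). Then $\det\D^2u\geq J$, contradicting \eqref{eq_MA}.

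So the minimum is attained on $\{s=s_0\}$. Letting $\epsilon\to0$ shows that $v$ is bounded below on $\{s\geq s_0\}$, and hence so is $u=v+q$. As $u$ is nonincreasing in $z$, it is bounded below on all of $\Omega$ by a constant. This constant is an affine function vanishing at $e_j$, so it supports $u$ there.

(2) Here $0<\alpha\leq1$, so $\psi\to-\infty$ and $\psi=o(s)$. Take $A$ so small that $J<\lambda^d\det\D^2w$ for $s\geq s_0$.

The function $v$ is periodic and nonincreasing in $s$, so it is bounded above on $\{s\geq s_0\}$. Hence $v-\psi-\epsilon s$ has a maximum on this set. Since $Z_\lambda=\emptyset$, the function $u$ is smooth. At a maximum point with $s>s_0$ we would have
\[
0\leq\D^2u\leq\D^2(q+\psi+\epsilon s)\leq\D^2(q+\psi).
\]
Then $\det\D^2u\leq J$, contradicting \eqref{eq_MA}.

So the maximum is attained on $\{s=s_0\}$. Letting $\epsilon\to0$ gives $v\leq\psi+\mathrm{const}$, so $u(0,z)\to-\infty$. An affine function vanishing at $e_j$ does not depend on $z$, and so cannot lie below $u$.
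\end{proof}

\begin{proof}[Proof of Thm.~\ref{thmD}]
By the uniqueness in Theorem \ref{thmB}, condition (a) says that some $\Sigma_k$ is complete. If $\mu_j>0$, then $Q_j+\frac12\mu_j|y|^2$ has rank $d-1>d/2$. So (b) says that $\rho\leq d/2$ at every cusp, and Prop.~\ref{prop_slope} (1) gives (a)$\Rightarrow$(b).

Assume (b). We first show that $\Sigma_k$ is complete if and only if $Z_\lambda=\emptyset$. If $Z_\lambda\neq\emptyset$, then $K_\lambda$ meets $\pa D$ by Prop.~\ref{prop_exist} (1).

Suppose that $Z_\lambda=\emptyset$ and that $p$ supports $u_\lambda$ at $x_0\in\pa\Omega$. By Prop.~\ref{prop_slope} (2) and equivariance, $x_0$ is not a cusp point. By cocompactness, $g-u_\lambda\geq\epsilon|w|$ on $\Omega_0$ for some $\epsilon>0$. In the bounded chart, fix $x_1\in\Omega$ and put $x_t=(1-t)x_0+tx_1$. Applying \eqref{eq_w} to $x_0+t(\Omega-x_0)\subset\Omega$ gives $|w(x_t)|\geq t^{d/(d+1)}|w(x_1)|$. So whenever $x_t\in\Omega_0$,
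\[
0\leq(u_\lambda-p)(x_t)\leq t\,(g-p)(x_1)-\epsilon\,t^{\frac d{d+1}}|w(x_1)|.
\]
This is impossible for small $t$, yet there are arbitrarily small such $t$. Hence $\Sigma_k$ is complete.

It remains to find the $\lambda$ with $Z_\lambda=\emptyset$. If $Z_\lambda\neq\emptyset$, Lemma \ref{lem_face} gives two distinct points of $\pa\Omega$ such that $u_\lambda=g$ on the chord joining them. By strict convexity, the open chord lies in $\Omega$. It cannot lie in a single horoball, so it meets $\Omega_0$.

Thus $Z_\lambda=\emptyset$ if and only if $u_\lambda<g$ on a fixed compact set whose translates cover $\Omega_0$. On this set, by Prop.~\ref{prop_exist} (3), $u_\lambda$ is nonincreasing in $\lambda$ and tends uniformly to $-\infty$. It is also continuous in $\lambda$ for the uniform norm, since pointwise convergence of convex functions is locally uniform. So the $\lambda>0$ with $Z_\lambda=\emptyset$ form an interval $(\lambda_0,+\infty)$, with $0\leq\lambda_0<+\infty$. This proves (a) and the last statement.
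\end{proof}

\end{document}
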